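\documentclass[a4paper]{article}

\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of non-uniqueness for prescribed cross curvature on the three-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Buttsworth and Pulemotov refuted a conjecture of Hamilton by finding three rotationally symmetric metrics on the three-sphere, not all isometric, with the same positive cross curvature. We give an elementary proof of their theorem, based on a conservation law and the intermediate value theorem.
\end{abstract}

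\tableofcontents

\section{Introduction}

For a metric $g$ on a three-manifold, write
\[
\mathcal E(g)=\big(\Ric(g)-\tfrac12S(g)g\big)^\sharp
\]
for its Einstein endomorphism, where $S(g)$ is the scalar curvature. When $\mathcal E(g)$ is invertible, the \emph{cross curvature} of $g$ is the symmetric tensor field
\[
X(g)=\det(\mathcal E(g))\,g(\mathcal E(g)^{-1}\cdot,\cdot).
\]
It goes back to the work of Chow--Hamilton~\cite{CH} on negatively curved three-manifolds. The \emph{prescribed cross curvature problem} asks for the metrics $g$ that satisfy $X(g)=Y$ for a given~$Y$. According to~\cite{BP}, the conjecture below is recorded in Gkigkitzis's thesis~\cite{G}, where it is credited to Hamilton.

\begin{con}\label{conj}
Every positive-definite symmetric $(0,2)$-tensor field on $\mathbb S^3$ is the cross curvature of exactly one Riemannian metric.
\end{con}

Buttsworth--Pulemotov~\cite{BP} confirmed the existence assertion in several cases and disproved the uniqueness assertion. Their counterexample is an $SO(3)$-invariant field $Y$, symmetric under the equatorial reflection, that is the cross curvature of three $SO(3)$-invariant metrics. Exactly one of the three has the reflection symmetry, and it is not isometric to the other two; see~\cite[Theorems~7.1 and~7.5]{BP}. The only earlier proof we know is theirs. It treats a singular initial-value problem by a fixed point argument, builds two auxiliary tensor fields for which the solutions obey opposite estimates, and locates $Y$ between them by Leray--Schauder continuation. A study of the orbits of two $SO(3)$-actions then rules out an isometry.

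This paper gives a short proof of both theorems. We take $(\mathbb S^3,Y)$ to be a round cylinder closed off by two identical caps. The equation $X(g)=Y$ becomes a second-order ODE, which has a conserved energy on the cylinder. A family of solutions $l_a$, $a\in[0,1]$, issues from the tip of each cap. The solution $l_0$ is constant and has zero energy. The key step is to choose $l_1$ first, also with zero energy, and to \emph{define} the cap so that $l_1$ is a solution. Two intermediate solutions must then have equal energies, and they fit together on a cylinder of the right length. Thus the cap is fixed from the outset, and neither degree theory nor the accompanying estimates are needed.

Several ingredients come from~\cite[Sections~6--7]{BP}: the reduction to an ODE, the use of scaling when $Y$ is flat near the poles, and the joining of two solutions at their zeros. We prove what we need of them here. Matching solutions across an interval on which an equation is autonomous is a classical device. It appears in Moore--Nehari's example of asymmetric solutions to a symmetric boundary-value problem~\cite{MN} and, in terms of the energy, in the study of pinned fronts by Derks--Doelman--Knight--Susanto~\cite{DDKS}. For the same pattern of three solutions in the Emden--Fowler equation, see~\cite{K}.

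Section~\ref{sec_ode} derives the ODE and solves it near a pole. Section~\ref{sec_non} constructs the three metrics (Theorem~\ref{thm_main}) and separates their isometry classes by a curvature invariant (Theorem~\ref{thm_iso}). The existence theorems of~\cite{BP} are neither used nor reproved. All metrics and tensor fields are smooth.

\section{Cross curvature of $SO(3)$-invariant metrics}\label{sec_ode}

Let $SO(3)$ act on $\mathbb S^3\subset\mathbb R^3\times\mathbb R$ by rotating the first factor. Given $D>0$, we rescale the polar angle to identify the complement of the two poles with $(0,D)\times\mathbb S^2$. The maps $(r,\omega)\mapsto r\omega$ and $(r,\omega)\mapsto(D-r)\omega$ extend to smooth charts at the poles. Write $Q$ for the metric of the unit sphere~$\mathbb S^2$. We consider tensor fields
\begin{equation}\label{Y}
Y=dr\otimes dr+\sigma(r)Q,
\end{equation}
where $\sigma$ is smooth and positive on $(0,D)$ and
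\begin{equation}\label{sigma}
\sigma(D-r)=\sigma(r)\ \text{ for all } r,\qquad \sigma(r)=r^2\ \text{ for small } r.
\end{equation}
Such a field is Euclidean near the origin of each chart, so it is smooth and positive-definite on~$\mathbb S^3$. The meridians are $Y$-geodesics, and the map $\tau(r,\omega)=(D-r,\omega)$ reflects each of them about its midpoint. In the terminology of~\cite{BP}, $\tau$ generates the \emph{$\mathbb Z_2$-action associated with~$Y$}. Since $X(\lambda g)=\lambda^{-1}X(g)$ for $\lambda>0$, one can always rescale to $D=2$, which is the normalisation used in~\cite{BP}.

\subsection{The equations}

Away from the poles, an $SO(3)$-invariant metric has the form
\begin{equation}\label{g}
g=h(r)^2\,dr\otimes dr+f(r)^2Q,\qquad h,f>0.
\end{equation}
Put $l=-f'/h$. By the usual warped product formulas, the sectional curvatures of the planes containing $\partial_r$ and of the planes tangent to the orbits are, respectively,
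\[
K_1=\frac{l'}{hf},\qquad K_2=\frac{1-l^2}{f^2}.
\]
The endomorphism $-\mathcal E(g)$ acts as $K_2$ on $\partial_r$ and as $K_1$ on the orthogonal plane. Hence
\begin{equation}\label{X}
X(g)=K_1^2h^2\,dr\otimes dr+K_1K_2f^2Q
=\frac{(l')^2}{f^2}\,dr\otimes dr+\frac{l'(1-l^2)}{hf}\,Q.
\end{equation}
This leads to the following version of~\cite[Lemma~6.3]{BP}.

\begin{lemma}\label{lem_ode}
Let $\sigma$ satisfy~\eqref{sigma}, and let $l$ be a solution of
\begin{equation}\label{ode}
\sigma l''=l^3-l
\end{equation}
with $l'>0$ on $(0,D)$. Assume that, for small $r$, each of $l(r)$ and $-l(D-r)$ is a convergent power series in $r^2$ of the form $-1+\frac12\alpha r^2+\cdots$ with $\alpha>0$. (The two values of $\alpha$ may differ.) Then the functions
\begin{equation}\label{fh}
f=l',\qquad h=\frac{1-l^2}{\sigma}
\end{equation}
define, through~\eqref{g}, a metric on $\mathbb S^3$ with $X(g)=Y$ and $K_1=1/h$. At each pole, $h$ tends to the corresponding~$\alpha$.
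\end{lemma}

\begin{proof}
As $l$ increases from $-1$ to $1$, both $f$ and $h$ are positive. Equation~\eqref{ode} says that $-f'/h=l$. Therefore $K_1=1/h$, and~\eqref{X} gives $X(g)=Y$ away from the poles. In the chart $x=r\omega$,
\[
g=\frac{f^2}{r^2}\,|dx|^2+\frac{h^2-f^2/r^2}{r^2}\,(x\cdot dx)^2.
\]
Near $r=0$, both $f/r$ and $h$ are power series in $r^2=|x|^2$ with constant term~$\alpha$. It follows that $g$ is smooth and positive-definite at $x=0$. The second pole is treated by replacing $l(r)$ with $-l(D-r)$. Finally, $K_1$ and $K_2$ tend to $1/\alpha$ at a pole, so $\mathcal E(g)$ is invertible there and $X(g)=Y$ by continuity.
\end{proof}

\subsection{Solutions near the poles}

Near $r=0$, equation~\eqref{ode} is invariant under rescaling of~$r$. One solution will therefore be enough.

\begin{lemma}\label{lem_L}
The equation $r^2L''=L^3-L$ has a solution $L(r)=-1+\frac12r^2+\cdots$ given by a power series in $r^2$ that converges for $|r|<1$.
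\end{lemma}

\begin{proof}
With $L=-1+w$, the equation reads $r^2w''-2w=w^3-3w^2$. Substitute $w=\sum_{n\ge1}c_nr^{2n}$ with $c_1=\frac12$. The terms in $r^2$ agree. For $n\ge2$, we define $c_n$ by equating $(4n^2-2n-2)c_n$ to the coefficient of $r^{2n}$ in $w^3-3w^2$, which involves only $c_1,\dots,c_{n-1}$. Because $4n^2-2n-2\ge10$, the sums $C_n=|c_1|+\dots+|c_n|$ satisfy
\[
C_n\le\tfrac12+\tfrac1{10}\big(C_{n-1}^3+3C_{n-1}^2\big).
\]
By induction, $C_n\le1$ for every~$n$, and the series converges.
\end{proof}

\section{Non-uniqueness}\label{sec_non}

We now come to the counterexample to Conjecture~\ref{conj}.

\begin{theorem}[Buttsworth--Pulemotov]\label{thm_main}
There are a positive-definite symmetric $SO(3)$-invariant tensor field $Y$ on $\mathbb S^3$ and three distinct $SO(3)$-invariant metrics $g_-$, $g_0$ and $g_+$ such that
\[
X(g_-)=X(g_0)=X(g_+)=Y.
\]
The $\mathbb Z_2$-action associated with $Y$ preserves $g_0$ and interchanges $g_-$ and~$g_+$.
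\end{theorem}

We first build a half-infinite cylinder with one cap and follow the solutions that start at its tip. The length $D$ is chosen last.

\subsection{The choice of the cap}

The function $\tanh(r-2)$ solves~\eqref{ode} with $\sigma=\frac12$. Let us join it to the function $L$ of Lemma~\ref{lem_L} by a convex arc. Throughout, $\theta=\tanh1=0.76\ldots$

\begin{lemma}\label{lem_u}
There are $\epsilon\in(0,\frac12)$ and a smooth function $u$ on $[0,\infty)$ such that $u=L$ on $[0,\epsilon]$, $u(r)=\tanh(r-2)$ for $r\ge1-\epsilon$, and $u''>0$ on~$[0,1]$.
\end{lemma}

\begin{proof}
On $[0,1]$, set $u(r)=-1+\int_0^r(r-t)v(t)\,dt$. We need a smooth $v>0$ that equals $L''$ near~$0$, equals $(\tanh(r-2))''$ near~$1$, and satisfies
\[
\int_0^1v(t)\,dt=1-\theta^2,\qquad \int_0^1t\,v(t)\,dt=\theta-\theta^2.
\]
Indeed, these two conditions say that $u'(1)=1-\theta^2$ and $u(1)=-\theta$. Both prescribed germs of $v$ are positive, so there is a smooth positive function with these germs and with arbitrarily small integral. What remains to be added must have mass close to $1-\theta^2>0$ and centre of mass close to $\theta/(1+\theta)\in(0,1)$. A nonnegative symmetric bump function supported in $(0,1)$ provides it.
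\end{proof}

On $(0,1]$, we have $u'>0$ and $-1<u\le-\theta$, so $u^3-u>0$. Consequently,
\[
\zeta=\frac{u^3-u}{u''}\ \text{ on } (0,1],\qquad \zeta=\tfrac12\ \text{ on } [1,\infty)
\]
defines a smooth positive function on $(0,\infty)$, equal to $r^2$ on $(0,\epsilon]$. By construction, $u$ solves
\begin{equation}\label{ode_cap}
\zeta l''=l^3-l.
\end{equation}
For $a\in[0,1]$, let $l_a$ be the solution of~\eqref{ode_cap} that equals $L(ar)$ on $[0,\epsilon]$, continued to the right as far as possible. In particular,
\begin{equation}\label{ends}
l_0\equiv-1,\qquad l_1=u.
\end{equation}
The equation is regular for $r\ge\epsilon$, so $l_a$ and $l_a'$ depend continuously on~$a$.

\begin{lemma}\label{lem_family}
The functions $l_a$ have the following properties:
\begin{enumerate}
\item
Each $l_a$ is defined on $[0,1]$, and $l_a(r)$ is strictly increasing in $a$ for every $r\in(0,1]$.
\item
If $a>0$, then $l_a$ has a first zero $T(a)>1$, and $l_a'>0$ on $(0,T(a)]$. The function $T$ is continuous on~$(0,1]$.
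\end{enumerate}
\end{lemma}

\begin{proof}
Let $a<b$ and $d=l_b-l_a$. Since $L'$ and $L''$ are positive on $(0,\epsilon]$, so are $d$ and~$d'$. The function $x^3-x$ increases on $(-\infty,-\theta]$ because $3\theta^2>1$. Thus $d''>0$ wherever $d>0$ and $l_b\le-\theta$. It follows that $d$ and $d'$ stay positive for as long as both solutions exist and $l_b\le-\theta$. Applying this to the pair $(a,1)$ and then to $(0,a)$, where $0<a<1$, we obtain $-1<l_a<u\le-\theta$ on the part of $(0,1]$ where $l_a$ exists. Hence $l_a$ exists on all of $[0,1]$, and the comparison applies there to every pair. This proves the first property.

Now let $a>0$. While $-1<l_a<0$, equation~\eqref{ode_cap} gives $l_a''>0$. So $l_a'$ is positive and increasing until $l_a$ reaches~$0$, which must happen at a finite $T(a)>1$. As $l_a'(T(a))>0$, this zero depends continuously on~$a$.
\end{proof}

\subsection{Three solutions of the global problem}

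\begin{proof}[Proof of Theorem~\ref{thm_main}]
\textit{Step 1.}
For $r\ge1$, equation~\eqref{ode_cap} is $l''=2(l^3-l)$. Therefore the energy
\[
H(a)=l_a'(r)^2-\big(1-l_a(r)^2\big)^2,\qquad r\ge1,
\]
does not depend on~$r$. Evaluating at $r=1$, we see that $H$ is continuous on $[0,1]$. Moreover,~\eqref{ends} and the identity $\tanh'=1-\tanh^2$ give
\[
H(0)=H(1)=0.
\]
So $H$ is not strictly monotone on $(0,1)$, and there are $0<a<b<1$ with $H(a)=H(b)$. Evaluating these energies at the zeros of $l_a$ and $l_b$, we find
\begin{equation}\label{slopes}
l_a'(T(a))=l_b'(T(b)).
\end{equation}
Set $D=T(a)+T(b)$ and choose $c\in(a,b]$ with $T(c)=D/2$. If $T(a)\ne T(b)$, the intermediate value theorem supplies such a number; otherwise, take $c=b$.

\vspace{5pt}\noindent\textit{Step 2.}
Let $\sigma(r)=\zeta(\min\{r,D-r\})$. Since $D>2$ and $\zeta$ is constant on $[1,\infty)$, we have $\sigma(r)=\zeta(r)$ on $(0,D-1]$ and $\sigma(r)=\zeta(D-r)$ on $[1,D)$. Thus $\sigma$ is smooth and positive, and it satisfies~\eqref{sigma}. Define $Y$ by~\eqref{Y}.

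Let $(s,t)$ be one of the pairs $(a,b)$, $(b,a)$, $(c,c)$. Then $T(s)+T(t)=D$ and $1<T(s)<D-1$. Put
\begin{equation}\label{glue}
l_{s,t}(r)=
\begin{cases}
l_s(r)&\text{for } 0\le r\le T(s),\\
-l_t(D-r)&\text{for } T(s)\le r\le D.
\end{cases}
\end{equation}
Both pieces solve~\eqref{ode}. At $r=T(s)$ they vanish and have the same derivative, by~\eqref{slopes} or because $s=t$. Uniqueness for ODEs shows that $l_{s,t}$ is a smooth solution. Its derivative is positive on $(0,D)$ by Lemma~\ref{lem_family}. For small $r$, we have $l_{s,t}(r)=L(sr)$ and $-l_{s,t}(D-r)=L(tr)$. Lemma~\ref{lem_ode} now yields a metric $g_{s,t}$ on $\mathbb S^3$ with $X(g_{s,t})=Y$ and $h(0)=s^2$.

Take $g_-=g_{a,b}$, $g_+=g_{b,a}$ and $g_0=g_{c,c}$. Formulas~\eqref{fh} and~\eqref{glue} give $\tau^*g_{s,t}=g_{t,s}$, so $\tau$ preserves $g_0$ and interchanges $g_-$ and~$g_+$. The last two differ because $a^2\ne b^2$. Hence neither is $\tau$-invariant, and neither equals~$g_0$.
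\end{proof}

\subsection{Isometry classes}

The metrics $g_-$ and $g_+$ are isometric through~$\tau$. The third metric shows that uniqueness fails even up to isometry.

\begin{theorem}[Buttsworth--Pulemotov]\label{thm_iso}
The metrics in Theorem~\ref{thm_main} can be chosen so that $g_0$ is isometric to neither $g_-$ nor~$g_+$.
\end{theorem}

\begin{proof}
We use the metrics just constructed. The eigenvalues of $-\mathcal E(g_{s,t})$ are $K_1,K_1,K_2$, so their median is always $K_1=1/h$. Hence $\min h$ is an isometry invariant. By~\eqref{glue}, it equals $\min\{m(s),m(t)\}$, where
\[
m(s)=\min_{[0,T(s)]}h_s,\qquad h_s=\frac{1-l_s^2}{\zeta},\qquad h_s(0)=s^2.
\]
On $[1,T(s)]$, the function $h_s=2(1-l_s^2)$ increases, so $m(s)=\min_{[0,1]}h_s$. For each $r\in[0,1]$, the value $h_s(r)$ is strictly increasing in~$s$: this is clear at $r=0$, and elsewhere it follows from Lemma~\ref{lem_family} since $l_s(r)<0$. Thus $m$ is strictly increasing. The invariant is therefore $m(a)$ for $g_\pm$ and $m(c)>m(a)$ for~$g_0$.
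\end{proof}

\begin{remark}
In fact, $g_0$ is the only $\tau$-invariant metric among \emph{all} $SO(3)$-invariant solutions of $X(g)=Y$. This follows from the standard uniqueness argument for sublinear equations; cf.~\cite{BO}. For such a metric, $l=-f'/h$ satisfies $l(0)=-1$ by smoothness and $l(D/2)=0$ by symmetry. Comparing~\eqref{X} with~\eqref{Y} then gives~\eqref{fh}, and hence~\eqref{ode}. In particular, $l$ determines the metric, $l'(0)=0$, and $l<0$ on $[0,D/2)$. If two such functions $l$ and $\tilde l$ differ, we may assume that $l>\tilde l$ on an interval $(r_0,r_1)\subset(0,D/2)$, with equality at its ends. The Wronskian $W=l'\tilde l-l\tilde l'$ equals $l\,(l-\tilde l)'$ at these ends, so $W(r_0)\le0\le W(r_1)$. This is impossible, because $W'=l\tilde l\,(l^2-\tilde l^2)/\sigma<0$ on $(r_0,r_1)$.
\end{remark}

\end{document}
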